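\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Zhat}{{\hat{\ZZ}}}
\newcommand{\Qab}{\QQ^{\mathrm{ab}}}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calS}{\mathcal S}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\newcommand{\smallmat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\lev}{level}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
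\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title[Modular curves of arbitrary level]{Modular curves of arbitrary level\\with infinitely many rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G35; Secondary 11G05, 11F80, 11N45}

\begin{abstract}
Sutherland and Zywina showed that there are $248$ modular curves $X_G/\QQ$ of prime power level with infinitely many rational points. We count these curves with no restriction on the shape of the level. The number of level at most $x$ is $cx\sqrt{\log x}+O(x)$ with $c>0$, and the number of genus $1$ has order exactly $x$. We also show that asymptotically $c'x(\log x)^3$ conjugacy classes of subgroups of $\GL_2(\Zhat)$ of level at most $x$ occur as adelic Galois images for infinitely many rational $j$-invariants. The count of modular curves extends to points over any number field, with an explicit power of $\log x$ that depends on the field.
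\end{abstract}

\maketitle

\section{Introduction}

The Galois action on the torsion points of an elliptic curve $E/\QQ$ gives a representation
\[
\rho_E\colon \Gal_\QQ\to\GL_2(\Zhat)
\]
with surjective determinant. Its image is open unless $E$ has complex multiplication \cite{Se72}, and the possible images are governed by modular curves. An open subgroup $G\subseteq\GL_2(\Zhat)$ with $-I\in G$ and $\det(G)=\Zhat^\times$ determines a curve $X_G/\QQ$ and a morphism $\pi_G$ from $X_G$ to the $j$-line. For $j_E\notin\{0,1728\}$ one has \cite[Proposition 2.7]{SZ}
\begin{equation}\label{E:moduli}
\rho_E(\Gal_\QQ)\text{ is conjugate to a subgroup of }G\iff j_E\in\pi_G(X_G(\QQ)).
\end{equation}
The \emph{level} of $G$ is the least $N$ such that $G$ contains the kernel of reduction modulo $N$.

If $X_G(\QQ)$ is infinite, then $X_G$ has genus $0$ or $1$ by Faltings' theorem. Sutherland and Zywina \cite[Theorem 1.1]{SZ} proved that exactly $248$ conjugacy classes of groups of \emph{prime power} level have this property, $220$ of genus $0$ and $28$ of genus $1$. They also observed that the list becomes infinite when all levels are allowed. We determine how fast it grows.

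Let $N(x)$ be the number of conjugacy classes of open subgroups $G\subseteq\GL_2(\Zhat)$ of level at most $x$, with $-I\in G$ and $\det(G)=\Zhat^\times$, for which $X_G(\QQ)$ is infinite. Put $\delta_p=1$ if $p\equiv1\bmod 4$ and $\delta_p=0$ otherwise, and define
\[
\kappa_1:=\frac1{\sqrt\pi}\prod_p\Bigl(1+\frac3{2p}\Bigr)\Bigl(1-\frac1p\Bigr)^{3/2},\qquad
\kappa_2:=\frac1{\sqrt\pi}\prod_p\Bigl(1+\frac{3\delta_p}{p}\Bigr)\Bigl(1-\frac1p\Bigr)^{3/2}.
\]

\begin{theorem}\label{T:main}
There are positive rational numbers $r_1$ and $r_2$ such that
\[
N(x)=(r_1\kappa_1+r_2\kappa_2)\,x\sqrt{\log x}+O(x).
\]
The number of these classes that have genus $1$ is $\asymp x$.
\end{theorem}

The term with $\kappa_1$ comes from twisting conics by Klein four-groups, and the term with $\kappa_2$ from twisting them by cyclic groups of order $4$.

\begin{example}
Let $\lambda$ be Legendre's modular function. Both $\sqrt\lambda$ and $\sqrt{1-\lambda}$ are modular. So for $a,b\in\QQ^\times$ the conic $aU^2+bV^2=1$, with the map
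\[
j=256\,\frac{(1-\lambda+\lambda^2)^3}{\lambda^2(1-\lambda)^2},\qquad \lambda=aU^2,
\]
is a modular curve of index $24$. It has infinitely many rational points exactly when the quaternion algebra $(a,b)$ splits. The curves of level at most $x$ in this family number $\asymp x(\log x)^2$, and $\asymp x\sqrt{\log x}$ of them have a rational point.
\end{example}

\subsection{Adelic representations}

For each prime $\ell$, Sutherland and Zywina counted the groups that occur infinitely often as the image of an $\ell$-adic representation \cite[Corollary 1.6]{SZ}. Here is the adelic version. The groups need not contain $-I$.

\begin{theorem}\label{T:adelic}
Let $I(x)$ be the number of conjugacy classes of open subgroups of $\GL_2(\Zhat)$ of level at most $x$ that equal $\rho_E(\Gal_\QQ)$ for infinitely many elliptic curves $E/\QQ$ with distinct $j$-invariants. Then $I(x)\sim c\,x(\log x)^3$ for a constant $c>0$.
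\end{theorem}

\subsection{Number fields}

We can also vary the field and the determinant. Identify $\Zhat^\times$ with $\Gal(\Qab/\QQ)$. For any open subgroup $G$, the curve $X_G$ is defined over the field $k_G$ fixed by $\det(G)$. Fix an abelian number field $k$ and a number field $K\supseteq k$. Let $N_g(k,K;x)$ count the open subgroups $G$ of genus $g$ and level at most $x$, with $-I\in G$ and $k_G=k$, for which $X_G(K)$ is infinite. We count up to conjugation by $\SL_2(\Zhat)$, which is the same as conjugation by $\GL_2(\Zhat)$ when $k=\QQ$.

Call a prime $p$ \emph{$K$-odd} if some place of $K$ above $p$ has odd residue degree. Let $\epsilon>0$ be the density of the $K$-odd primes. Let $\epsilon_n$ be the density of the $K$-odd primes $p\equiv-1\bmod n$. Define a set $\calS\subseteq\{6,8,12,24\}$ as follows:
\begin{itemize}
\item for $n\in\{12,24\}$, we have $n\in\calS$ if and only if $\zeta_n\in k$;
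\item $8\in\calS$ if and only if $\sqrt2\in k$;
\item $6\in\calS$ if and only if either $\sqrt{-3}\in k$, or there is a cyclic quartic extension $k'/k$ with $\sqrt{-3}\in k'\subseteq\Qab$ such that $K$ splits the cyclic algebra $(k'/k,\sigma,-3)$, where $\sigma$ generates $\Gal(k'/k)$.
\end{itemize}
With $\tau(n)$ the number of divisors of $n$, set
\[
e(k,K):=\max\bigl(\{2-\tfrac32\epsilon\}\cup\{\tau(n)-2-\epsilon_n:n\in\calS\}\bigr).
\]

\begin{theorem}\label{T:fields}
\hfill
\begin{enumerate}
\item We have $N_0(k,K;x)\sim c\,x(\log x)^{e(k,K)}$ for a constant $c=c(k,K)>0$.
\item If $k$ contains neither $\sqrt{-1}$ nor $\sqrt{-3}$, then $N_1(k,K;x)\asymp x$. If $\sqrt{-1}\notin k$, then $N_1(k,K;x)\ll x(\log x)^2$. In all cases $N_1(k,K;x)\ll x(\log x)^3$.
\end{enumerate}
\end{theorem}

We always have $e(k,K)\ge1/2$, and $e(k,K)\ge4$ if $\zeta_{12}\in k$. So (i) is also the asymptotic for the total $N_0+N_1$ whenever $k$ contains both or neither of $\sqrt{-1}$ and $\sqrt{-3}$.

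If $k=\QQ$ then $\calS$ is empty, since no cyclic quartic field contains $\sqrt{-3}$. Hence, for \emph{every} number field $K$, the modular curves $X_G/\QQ$ of level at most $x$ with infinitely many $K$-points number asymptotically $c\,x(\log x)^{2-3\epsilon/2}$.

\begin{example}
For $k=K$ equal to $\QQ$, $\QQ(\sqrt5)$, $\QQ(\sqrt2)$, $\QQ(\sqrt{-3})$, $\QQ(\zeta_{12})$ and $\QQ(\zeta_{24})$, the exponent is $1/2$, $5/4$, $7/4$, $2$, $4$ and $6$, respectively.
\end{example}

\begin{remark}
Our proof expresses $r_1$ and $r_2$ as finite sums, which we have not evaluated. We do not prove an asymptotic formula in genus $1$. If $k$ contains $\sqrt{-3}$ but not $\sqrt{-1}$, we obtain only the order of magnitude $x(\log x)^2$ of $N_0+N_1$. If $k$ contains $\sqrt{-1}$ but not $\sqrt{-3}$, our upper and lower bounds for $N_0+N_1$ do not match.
\end{remark}

\subsection{Overview}

In \S\ref{S:modular} we arrange the groups of genus at most $1$ into finitely many families of twists by Dirichlet characters, so that the level is a fixed multiple of the conductor. In \S\ref{S:group} we find the cyclic groups of composite order that can occur as twisting groups in genus $0$, by studying monodromy at the cusps one prime at a time. In \S\ref{S:sums} we estimate a character sum, which we use in \S\ref{S:genus0} to count the twists of a conic that have a point. Genus $1$ is treated in \S\ref{S:genus1}, which completes the proofs of Theorems \ref{T:main} and \ref{T:fields}. Theorem \ref{T:adelic} is proved in \S\ref{S:adelic}.

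\subsection{Related results}

At prime power level, the theorem of \cite{SZ} has been extended to quadratic points by Cerchia and Rakvi \cite{CR}, and in genus $0$ to smaller determinant by Rakvi \cite{Ra2}. At arbitrary level, Rakvi \cite{Ra1} classified the curves $X_G\simeq\PP^1_\QQ$ in terms of finitely many families of twists. Zywina \cite[\S14]{Zy2} developed such families in general, and Karabiyik \cite{Ka} computed them through genus $24$. Derickx, Hashimoto, Najman and Shnidman \cite{DHNS} use them for a conditional parameterization of adelic images. The construction in \S\ref{SS:families} is a variant of these families. To our knowledge, neither the order of growth of $N(x)$ nor that of $I(x)$ was known.

The method of \S\ref{S:sums} is due to Heath-Brown \cite{HB}, Fouvry and Kl\"uners \cite{FK}, and Friedlander and Iwaniec \cite{FI}. See \cite{GW} for a closely related count of biquadratic fields. In genus $1$ we rely on theorems of Smith \cite{Sm} and of Kriz and Li \cite{KL}. The use of commutator subgroups and Hilbert irreducibility in \S\ref{S:adelic} follows Zywina \cite{Zy1,Zy2}.

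\subsection*{Notation and terminology}

We write $\zeta_n=e^{2\pi i/n}$ and $V_4=(\ZZ/2\ZZ)^2$. The number of prime factors of $n$ is $\omega(n)$. Homomorphisms are continuous and commutator subgroups are closed. A \emph{conic} is a smooth projective curve of genus $0$. A homomorphism defined on $\Zhat^\times$ is viewed as one on $\Gal_K$ through the cyclotomic character. Implied constants never depend on $x$.

\section{Modular functions and modular curves}\label{S:modular}

\subsection{Modular curves}

We follow \cite[\S2]{SZ}. Let $\calF_N$ be the field of modular functions for $\Gamma(N)$ with Fourier coefficients in $\QQ(\zeta_N)$, and let $\calF=\bigcup_N\calF_N$. The extension $\calF/\QQ(j)$ is Galois with group $\GL_2(\Zhat)/\{\pm I\}$, and this group acts on the constant field $\Qab$ through the determinant.

For an open subgroup $G$, the curve $X_G=X_{\pm G}$ is the smooth projective curve over $k_G$ with function field $\calF^G$. Its genus is called the genus of $G$. Over $\CC$ it becomes $X_\Gamma$, where $\Gamma$ is the transpose of $\pm G\cap\SL_2(\ZZ)$. Every finite extension of $\QQ(j)$ in $\calF$ is $\calF^G$ for a unique $G$ containing $-I$, and it lies in $\calF_N$ exactly when the level of $G$ divides $N$. A \emph{modular automorphism} of $X_G$ is an automorphism $a$ defined over $k_G$ with $\pi_G\circ a=\pi_G$.

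\subsection{Families of twists}\label{SS:families}

Fix $k\subseteq K$ as in the introduction. Let $\calG$ be the set of open subgroups $G$ of genus at most $1$ with $k_G=k$. We do not require $-I\in G$.

There are finitely many congruence subgroups of genus at most $1$ \cite{De,CP}, so $H=G\cap\SL_2(\Zhat)$ takes finitely many values for $G\in\calG$. Let $M$ be any positive integer divisible by $6$, by the discriminant of $K$, and by the level and index in $\SL_2(\Zhat)$ of each such $H$. Put
\[
\ZZ_M=\prod_{p\mid M}\ZZ_p,\qquad P=\prod_{p\nmid M}\GL_2(\ZZ_p),\qquad U=\prod_{p\nmid M}\ZZ_p^\times.
\]
We view a homomorphism $\chi$ on $U$ as one on $\Zhat^\times$ that is trivial on $\ZZ_M^\times$. We write $\chi_p$ for its restriction to $\ZZ_p^\times$ and $\cond(\chi)$ for its conductor.

Call $G_0\in\calG$ \emph{basic} if it contains $P$. The basic groups have bounded index and $\GL_2(\ZZ_M)$ is topologically finitely generated, so they are finite in number. For a basic group $G_0$, let $H=G_0\cap\SL_2(\Zhat)$ and let $B(G_0)$ be the quotient by $H$ of the normalizer of $G_0$ in $\SL_2(\Zhat)$. This finite group acts on $X_{G_0}$ by modular automorphisms, with kernel $\pm H/H$. For a homomorphism $\chi\colon U\to B(G_0)$, define the group
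\[
G_\chi:=\{gb:\ g\in G_0,\ b\in\chi(\det g)\},
\]
where $\chi(\det g)$ is regarded as a coset of $H$. The conductor of $\chi$ is squarefree by the choice of $M$.

\begin{lemma}\label{L:families}
The map $(G_0,\chi)\mapsto G_\chi$ is a bijection onto $\calG$ that commutes with conjugation by $\SL_2(\Zhat)$. We have $G_\chi\cap\SL_2(\Zhat)=H$ and $\lev(G_\chi)=\lev(G_0)\cond(\chi)$. The curve $X_{G_\chi}$ is the twist $X_{G_0}^\chi$.
\end{lemma}

\begin{proof}
From the definition, $G_\chi\cap\SL_2(\Zhat)=H$ and $\det(G_\chi)=\det(G_0)$, so $G_\chi\in\calG$.

To construct the inverse, take $G\in\calG$ and $H=G\cap\SL_2(\Zhat)$. Set $G_0=(G\cap\GL_2(\ZZ_M))\times P$. Since $G\supseteq P\cap\SL_2(\Zhat)$ and $\det(G)\supseteq U$, we have $G_0\cap\SL_2(\Zhat)=H$ and $\det(G_0)=\det(G)$. For $u\in U$, choose $(b,h)\in G\subseteq\GL_2(\ZZ_M)\times P$ of determinant $u$. Then $b\in\SL_2(\ZZ_M)$ normalizes $G_0$, and $\chi(u):=bH$ depends only on $u$. The two constructions are mutually inverse and commute with conjugation.

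The formula for the level follows from
\[
G_\chi\cap\GL_2(\ZZ_M)=G_0\cap\GL_2(\ZZ_M),\qquad G_\chi\cap P=\{h\in P:\chi(\det h)=1\}.
\]
Finally, let $k_\chi/k$ be the extension cut out by $\chi$. The field fixed by $G_0\cap G_\chi$ is $k_\chi\otimes_k\calF^{G_0}$. An element $gb\in G_\chi$ acts by $\det g$ on the first factor and by $\chi(\det g)$ on the second. So $\calF^{G_\chi}$ is the function field of the twist.
\end{proof}

A \emph{family} is a pair $(G_0,A)$ with $G_0$ basic and $A$ an abelian subgroup of $B(G_0)$. Let $n(G_0,A;x)$ be the number of $\chi\colon U\to A$ of conductor at most $x$ for which $X_{G_0}^\chi(K)$ is infinite. Let $n^*(G_0,A;x)$ count the surjective ones. By M\"obius inversion, $n^*(G_0,A;x)$ is an integral linear combination of the $n(G_0,A';x)$ with $A'\subseteq A$.

The stabilizer of $(G_0,A)$ in $\SL_2(\Zhat)$ induces a subgroup $\Omega(G_0,A)$ of $\Aut(A)$, which acts freely on the surjections $U\to A$. By Lemma \ref{L:families}, the number of classes of $G\in\calG$ of level at most $x$ with $X_G(K)$ infinite is therefore
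\begin{equation}\label{E:mass}
\sum_{(G_0,A)}\frac{n^*(G_0,A;\,x/\lev(G_0))}{|\Omega(G_0,A)|}.
\end{equation}
The sum is over the finitely many conjugacy classes of families. We prescribe the genus, or require $-I\in G$, by restricting the sum.

\section{Group theoretic restrictions}\label{S:group}

A finite abelian group acting faithfully on a conic is cyclic or isomorphic to $V_4$. Twisting groups of prime order will contribute only $O(x)$, so we study cyclic groups of composite order.

Let $\Gamma_3\subseteq\SL_2(\ZZ)$ be the inverse image of a cyclic subgroup of order $4$ of $\SL_2(\FF_3)$. It is unique up to conjugacy, has label $\text{3C}^0$ in \cite{CP}, and has two cusps, both of width $3$.

\begin{proposition}\label{P:cusps}
Let $\Gamma\subseteq\Gamma'$ be congruence subgroups of genus $0$ containing $-I$, with $\Gamma$ normal in $\Gamma'$ and $\Gamma'/\Gamma$ cyclic of composite order $n$. Then $n$ divides $24$, and $X_\Gamma\to X_{\Gamma'}$ is branched at exactly two points, both cusps. If these cusps have the same width, then $n\in\{4,6,8\}$; if moreover $n=6$, then $\Gamma'$ is conjugate to $\Gamma_3$.
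\end{proposition}

\begin{proof}
In suitable coordinates the cover is $z\mapsto z^n$. Ramification indices away from the cusps are at most $3$, so the two branch points $P_+$ and $P_-$ are cusps.

Let $H'$ be the closure of $\Gamma'$ in $\SL_2(\Zhat)$, and let $\psi\colon H'\to\ZZ/n\ZZ$ be a surjection whose kernel is the closure of $\Gamma$. The cusps of $\Gamma'$ are the $H'$-orbits of primitive vectors $v=(v_\ell)_\ell\in\Zhat^2$. Let $T_v$ be the transvection $z\mapsto z+\det(v,z)v$. The width $w(v)$ of the cusp is the positive integer that generates $\{t\in\Zhat:T_v^t\in H'\}$, and the local monodromy of the cover at this cusp is
\[
\varphi(v):=\psi\bigl(T_v^{w(v)}\bigr).
\]
The monodromies at $P_+$ and $P_-$ are opposite generators. We may thus choose $\psi$ so that $\varphi$ equals $\pm1$ at $P_\pm$ and $0$ at all other cusps.

For $c\in\Zhat^\times$ we have $T_{cv}=T_v^{c^2}$. Hence $w(cv)=w(v)$ and $\varphi(cv)=c^2\varphi(v)$. So every square in $(\ZZ/n\ZZ)^\times$ is $\pm1$. As $n$ is composite, this gives $n\mid24$ or $n=10$. If $n=10$, then taking $c^2\equiv-1\bmod 10$ shows that $P_+$ and $P_-$ have the same width.

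It remains to treat the case where $n\in\{6,10,12,24\}$ and $P_\pm$ have the same width $w$. Regard $\SL_2(\ZZ_\ell)$ as a subgroup of $\SL_2(\Zhat)$. We have $w(v)\ZZ_\ell=\{t\in\ZZ_\ell:T_{v_\ell}^t\in H'\}$, and the $\ell$-primary component of $\varphi(v)$ is
\[
\varphi_\ell(v)=\psi\bigl(T_{v_\ell}^{w(v)}\bigr).
\]
So whether $\varphi_\ell(v)$ vanishes depends only on $v_\ell$. For each $\ell\mid n$, it vanishes exactly when $\varphi(v)$ does. Since two different primes divide $n$, the vanishing of $\varphi(v)$ does not depend on $v$ at all. Thus $P_+$ and $P_-$ are the only cusps. It follows that $w(v)=w$ for all $v$, and that $\varphi_\ell(v)$ is a function of $v_\ell$.

Suppose that $12\mid n$. Since $1\ne-1$ modulo $4$ and modulo $3$, the cusp of $v$ is then determined by $v_2$ alone, and also by $v_3$ alone. This is impossible, as there are two cusps. Hence $n=2\ell$ with $\ell\in\{3,5\}$, and $\varphi_\ell$ takes exactly the values $\pm1\in\FF_\ell$.

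Let $r=\ord_\ell(w)$. The elements $T_{v_\ell}^w\in H'$ topologically generate the kernel $S_r$ of reduction modulo $\ell^r$ on $\SL_2(\ZZ_\ell)$. We have $r\ge1$, because $\varphi_\ell$ is $H'$-invariant and not constant. The Frattini quotient of $S_r$ is then $\mathfrak{sl}_2(\FF_\ell)$, so $\psi$ restricts to a linear form on this space. The entries of $T_{v_\ell}^w-I$ are quadratic forms in $v_\ell$. Therefore $\varphi_\ell$ is an anisotropic quadratic form on $\FF_\ell^2$. Such a form represents every element of $\FF_\ell^\times$, so $\ell=3$ and $n=6$. This proves all but the last assertion.

The image of $H'$ modulo $3$ lies in the special orthogonal group of $\varphi_3$, which is cyclic of order $4$. So we may assume that $\Gamma'\subseteq\Gamma_3$. The curve $X_\Gamma$ has genus $0$ and only two cusps, so $X_\Gamma\to X_{\Gamma_3}$ has the form $z\mapsto z^{n'}$ with $6\mid n'$. Applying what we have proved to $\Gamma\subseteq\Gamma_3$ gives $n'=6$. Hence $\Gamma'=\Gamma_3$.
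\end{proof}

\begin{lemma}\label{L:sixth}
There is a function $t\in\calF$ such that $u=t^6$ generates the function field of $X_{\Gamma_3}$ and $j=(u-6-27/u)^3$.
\end{lemma}

\begin{proof}
Row $\text{3C}^0$-3a of \cite[Table 1]{SZ} gives such a function $u\in\calF$. Since $\calF/\QQ(j)$ is Galois, rows $\text{9A}^0$-9a and $\text{3D}^0$-3a show that $\calF$ contains all the roots $s$ of each of the equations
\[
s^3+9s=u-27/u,\qquad u(s^2+3s+9)+27(s-3)=0.
\]
The roots of the first are $y-3/y$ with $y^3=u$. A Lagrange resolvent then shows that $u^{1/3}\in\calF$. The second equation has discriminant $-27(u^2-18u-27)$. Also
\[
j-1728=(u+27/u)^2(u^2-18u-27)/u
\]
is a square in $\calF_2$. Hence $u^{1/2}\in\calF$.
\end{proof}

\begin{proposition}\label{P:exist}
\hfill
\begin{enumerate}
\item The conic $U^2+V^2=1$ over $k$ is a modular curve. It has groups of modular automorphisms isomorphic to $V_4$ and to $\ZZ/4\ZZ$, both defined over $\QQ$.
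\item Let $n\in\{6,8,12,24\}$. There is a modular curve $X_G$ of genus $0$ with $k_G=k$, with a $K$-point, and with a modular automorphism of order $n$, if and only if $n\in\calS$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Weber's functions $\mathfrak f,\mathfrak f_1\in\calF$. They satisfy $j=(\mathfrak f^{24}-16)^3/\mathfrak f^{24}$ and $(\mathfrak f_1/\mathfrak f)^8=1-\lambda$. Put $z=\mathfrak f_1/\mathfrak f$ and $s=z^8+z^{-8}$, so that $j=256(s-1)^3/(s-2)$. Let $U=(z+z^{-1})/2$ and $V=(z-z^{-1})/(2i)$. Then $k(U,V)\subseteq\calF$ contains $j$ and is the function field of the conic in (i). Sign changes of $U$ and $V$ preserve $s$, and so does rotation by $\pi/2$. This proves (i).

Rotation by $\pi/4$ also preserves $s$, and is defined over $k$ if $\sqrt2\in k$. If $\zeta_n\in k$, we can use $k(\mathfrak f)$ with the automorphism $\mathfrak f\mapsto\zeta_n\mathfrak f$.

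Now suppose that $6\in\calS$ and $\sqrt{-3}\notin k$. Take $k'$ and $\sigma$ as in the definition of $\calS$, and $t$ as in Lemma \ref{L:sixth}. Extend $\sigma$ to $k'(t)$ by $\sigma(t)=\sqrt{-3}/t$. Since $\sigma(\sqrt{-3})=-\sqrt{-3}$, this automorphism has order $4$, fixes $j$, and commutes with $t\mapsto\zeta_6t$. Its fixed field defines a modular conic over $k$ with a modular automorphism of order $6$. If $\sigma(\rho)=-\rho$, then $J=\smallmat0\rho10$ satisfies
\begin{equation}\label{E:norm}
J\,\sigma(J)\,\sigma^2(J)\,\sigma^3(J)=\rho^2I.
\end{equation}
So the conic has Brauer class $(k'/k,\sigma,-3)$, and it has a $K$-point.

Conversely, let $a$ be a modular automorphism of order $n$ of a curve $X_G$ as in (ii). Its derivatives at its two fixed points are mutually inverse primitive $n$th roots of unity. Hence $\zeta_n+\zeta_n^{-1}\in k$, which settles $n=8$. We may assume that $n\ne8$ and $\zeta_n\notin k$. The fixed points are then conjugate over $k$, so they are cusps of the same width. By Proposition \ref{P:cusps}, we have $n=6$ and, after conjugating $G$, we have $\Qab(X_G)=\Qab(t)$.

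Each $g\in G$ acts on $\Qab(t)$ and fixes $j$, whose poles are $t=0,\infty$. So $g(t)=ct$ or $g(t)=c/t$ with $c$ constant. The formula for $j$ forces $c^6=1$ in the first case and $c^6=-27$ in the second. Since $g$ commutes with $a\colon t\mapsto\zeta_6^{\pm1}t$, the first case occurs exactly when $g$ fixes $\sqrt{-3}$.

Put $y=t^3$. We see that $G$ acts on $\QQ(\sqrt{-3},y)$ through the cyclic group of order $4$ generated by
\[
\sigma\colon\ \sqrt{-3}\mapsto-\sqrt{-3},\quad y\mapsto\sqrt{-27}/y.
\]
The map $G\to\langle\sigma\rangle$ factors through $\det(G)$, and it is onto because $\sqrt{-3}\notin k$. It cuts out a cyclic quartic extension $k'/k$ with $\sqrt{-3}\in k'\subseteq\Qab$. By \eqref{E:norm}, the conic $X_G/\langle a^2\rangle$ has Brauer class $(k'/k,\sigma,-27)$. This conic has a $K$-point, and $(-27)(-3)=3^4$. So $K$ splits $(k'/k,\sigma,-3)$, and $6\in\calS$.
\end{proof}

\section{Character sums}\label{S:sums}

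\subsection{Standard estimates}

A complex function $f$ on the primes $p\nmid M$ is \emph{frobenian} if $f(p)=\phi(\mathrm{Frob}_p)$ for a class function $\phi$ on $\Gal(L/\QQ)$, where $L/\QQ$ is finite Galois and unramified at all $p\nmid M$. Let $\mean f$ be the mean of $\phi$. We extend $f$ multiplicatively to the squarefree integers prime to $M$, and by zero to the other positive integers. The Selberg--Delange method gives
\begin{equation}\label{E:SD}
\sum_{n\le x}f(n)=\frac{x(\log x)^{\mean f-1}}{\Gamma(\mean f)}\prod_p\Bigl(1+\frac{f(p)}p\Bigr)\Bigl(1-\frac1p\Bigr)^{\mean f}+O\bigl(x(\log x)^{\operatorname{Re}\mean f-2}\bigr);
\end{equation}
see \cite[\S2]{Se76} and \cite[\S2]{LM}.

For example, the number of surjections from $\FF_p^\times$ to a given cyclic group has mean $1$. So, given $\delta$ nontrivial cyclic subgroups of a twisting group $A$, we have
\begin{equation}\label{E:trivial}
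\#\{\chi\colon U\to A:\ \cond(\chi)\le x,\ \text{each nontrivial }\chi(\ZZ_p^\times)\text{ is one of them}\}\ll x(\log x)^{\delta-1}.
\end{equation}

Next, let $\psi$ be a Dirichlet character of modulus at most $(\log x)^B$ whose conductor has a prime factor not dividing $M$. For all $C>0$ we have
\begin{equation}\label{E:SW}
\sum_{p\le x}f(p)\psi(p)\ll_{f,B,C}x(\log x)^{-C}.
\end{equation}
Indeed, by Artin induction we may assume that $\phi$ is induced from a Hecke character of a subfield of $L$. The product of this character with $\psi\circ\mathrm{Norm}$ is ramified, hence nontrivial. The Siegel--Walfisz theorem for number fields \cite{Go} then gives \eqref{E:SW}.

Finally, let $\alpha_a$ and $\beta_b$ be bounded by $1$ and supported on odd squarefree integers. By \cite[Lemma 2]{FI},
\begin{equation}\label{E:bilinear}
\sum_{a\le A}\sum_{b\le B}\alpha_a\beta_b\leg ba\ll AB\,(A^{-1/6}+B^{-1/6})(\log3AB)^2.
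\end{equation}

\subsection{A sum in seven variables}

Let $h$, $f_i$ and $g_i$, for $1\le i\le3$, be frobenian functions bounded by $1$. Let $w(\mathbf a,\mathbf b)$ be a function of $\mathbf a=(a_1,a_2,a_3)$ and $\mathbf b=(b_1,b_2,b_3)$ modulo $8M$. Define
\[
W(x):=\sum w(\mathbf a,\mathbf b)\,h(m)\prod_{i}f_i(a_i)g_i(b_i)\prod_{i\ne j}\leg{b_i}{a_j},
\]
where $m\prod_ia_ib_i$ is squarefree, prime to $M$, and at most $x$. Let $W'(x)$ be the part of the sum with $\mathbf b=(1,1,1)$, and let $W''(x)$ be the part with $\mathbf a=(1,1,1)$.

Expand $w$ in Dirichlet characters modulo $8M$. Then $W'$ and $W''$ become linear combinations of the sums \eqref{E:SD} attached, respectively, to the frobenian functions
\begin{equation}\label{E:F}
h+\sum_i\psi_if_i\qquad\text{and}\qquad h+\sum_i\psi_ig_i,
\end{equation}
where the $\psi_i$ are characters modulo $8M$.

\begin{lemma}\label{L:sum}
Suppose that for each $i$ the number $\beta$ is at least $\mean{|h|+|f_i|+|g_i|}$, and is greater than both $\mean{|h|+|f_i|}$ and $\mean{|h|+|g_i|}$. Then
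\[
W(x)=W'(x)+W''(x)+O\bigl(x(\log x)^{\beta-1}\bigr).
\]
\end{lemma}

\begin{proof}
After expanding $w$ in characters, we may assume that $w=1$. Put $z=(\log x)^{120}$ and $y=\exp((\log x)^\eta)$ with $\eta>0$ small. Divide the range of each $a_i$ and $b_i$ into $\{1\}$, $(1,z]$, $(z,y]$ and $(y,\infty)$. We treat the resulting boxes separately. Call $a_j$ and $b_i$ \emph{linked} if $i\ne j$.

\emph{Case 1: two linked variables $a$ and $b$ exceed $z$.} Fix the other five variables, and let $x'$ be $x$ divided by their product. What remains is a sum $\sum\alpha_a\beta_b\leg ba$ over $a,b>z$ with $ab\le x'$; the symbol enforces that $a$ and $b$ are coprime. Put $\Delta=z^{-1/12}$. Cover the range of $a$ by $O(\Delta^{-1}\log x)$ intervals $(A,(1+\Delta)A]$ with $A\ge z$, and on each replace the condition $ab\le x'$ by $b\le x'/A$. This adds $O(\Delta x'\log x)$ terms in all. By \eqref{E:bilinear}, each interval now contributes $O(x'z^{-1/6}(\log x)^2)$. The sum over $a$ and $b$ is thus $O(\Delta x'(\log x)^3)$. Summing over the other variables gives $O(x(\log x)^{-2})$.

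\emph{Case 2: we are not in Case 1, and a variable $n>y$ is linked to a variable different from $1$.} Both variables linked to $n$ are at most $z$. Fix all variables but $n$, with product $r$, and put $x'=x/r$. What remains is a sum $\sum f(n)\psi(n)$ over $y<n\le x'$ with $(n,r)=1$. Here $f$ is one of the $f_i$ or $g_i$, and $\psi$ has modulus at most $4z^2$ and is ramified at a prime not dividing $M$.

Let $y_1=\exp((\log x)^{\eta/2})$. The number of $n\le x'$ with no prime factor above $y_1$ is $O(x'\exp(-\frac12(\log x)^{\eta/2}))$, by the standard bound for smooth numbers. Write each other $n$ as $n'p$, where $p>y_1$ is its largest prime factor. For fixed $n'$, the prime $p$ runs over a subinterval of $(y_1,x'/n']$, apart from the $O(\log x)$ divisors of $r$. The modulus of $\psi$ is at most a fixed power of $\log y_1$. So by \eqref{E:SW} the sum over $n$ is $O(x'(\log x)^{-C})$ for every $C$. The box contributes $O(x(\log x)^{-2})$.

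\emph{Case 3: every variable linked to a variable exceeding $y$ equals $1$.} All boxes with $\mathbf a=(1,1,1)$ or $\mathbf b=(1,1,1)$ are of this kind. Together they contribute $W'+W''-\sum_{m\le x}h(m)$, and the last sum lies within the error term.

For any other box of this kind there are two possibilities. The first is that $a_i,b_i>y$ for one $i$ and the other four variables $a_j,b_j$ equal $1$. Such a box contributes $O(x(\log x)^{\beta-1})$ by \eqref{E:SD}. The second is that five of the six variables $a_i,b_i$ are at most $y$. We then sum over $m$ and the sixth variable by \eqref{E:SD}, and over these five trivially. This gives $O(x(\log x)^{\beta'-1+5\eta})$ with $\beta'<\beta$ independent of $\eta$, which suffices for small $\eta$.
\end{proof}

\section{Modular curves of genus 0}\label{S:genus0}

\subsection{Twists of a conic}

Let $C$ be a conic over $K$. Let $A$ be a finite abelian group acting on $C$ over $K$, with kernel $Z$ and image $\bar A$. Let $n(x)$ be the number of $\chi\colon U\to A$ of conductor at most $x$ with $C^\chi(K)\ne\emptyset$. Set
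\[
e(V_4):=2-\tfrac32\epsilon,\qquad e(\ZZ/n\ZZ):=\tau(n)-2-\epsilon_n\quad\text{for }n\in\{4,6,8,12,24\},
\]
and assume that $\bar A$ is one of these six groups.

\begin{proposition}\label{P:conic}
\hfill
\begin{enumerate}
\item If $Z=1$, then $n(x)=(c+o(1))\,x(\log x)^{e(A)}$ with $c\ge0$. If moreover $K=\QQ$ and $|A|=4$, then $n(x)=cx\sqrt{\log x}+O(x)$, where $c\in\QQ\kappa_1$ for $A\simeq V_4$ and $c\in\QQ\kappa_2$ for $A$ cyclic.
\item If $K=\QQ$, $|Z|=2$ and $|\bar A|=4$, then $n(x)=(c+o(1))\,x(\log x)^3$ with $c\ge0$.
\item In \textup{(i)} we have $c>0$ if $A$ is cyclic and $C(K)\ne\emptyset$. In \textup{(i)} and \textup{(ii)} we have $c>0$ if $A$ has exponent $2$ and $C$, with its action, comes from a conic over $\QQ$ that has a rational point.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\bar\chi$ for the composite of $\chi$ with $A\to\bar A$. We first describe the twists.

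Suppose that $\bar A=\langle a\rangle$ has order $n$. We have $\Aut(C)=Q^\times/K^\times$ for a quaternion algebra $Q$. Lift $a$ to $\tilde a\in Q^\times$. The quotient $\zeta$ of $\tilde a$ by its conjugate has order $n$, and we may rescale so that $\tilde a=1+\zeta$. For a suitable generator $a$ we then have $\tilde a^n=\theta:=(1+\zeta_n)^n\in K^\times$. Lifting the cocycle $\bar\chi$ by powers of $\tilde a$ shows that the Brauer classes of $C^\chi$ and $C$ differ by the cyclic algebra $(\bar\chi,\theta)$.

Suppose that $\bar A=\{1,s_1,s_2,s_3\}\simeq V_4$. Diagonalize its action on the plane model of $C$. Then $C$ has an equation $\sum c_iX_i^2=0$, and $s_i$ changes the sign of $X_i$. Let $m_i$ be the product of the primes $p$ with $\bar\chi(\ZZ_p^\times)=\langle s_i\rangle$, and put $m_i^*=(-1)^{(m_i-1)/2}m_i$. Then $C^\chi$ is the conic
\begin{equation}\label{E:conic}
c_1m_1^*X_1^2+c_2m_2^*X_2^2+c_3m_3^*X_3^2=0.
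\end{equation}

Choose a multiple $M'$ of $M$ such that, at every finite place $v\nmid M'$, the conic $C$ has a $K_v$-point and $\theta$, or each $c_i$, is a unit. The same then holds for the twists of $C$ by the finitely many $\chi'$ of conductor dividing $M'$. Our $n(x)$ is the sum over these $\chi'$ of the analogous counts for $C^{\chi'}$ and $M'$, evaluated at $x/\cond(\chi')$. So we may assume that $M=M'$. By the Hasse principle, it suffices to impose local conditions.

\smallskip
\emph{Case 1: $\bar A$ is cyclic of order $n$.} Let $v$ lie above a prime $p\nmid M$. By local class field theory, $(\bar\chi,\theta)$ splits at $v$ exactly when $\bar\chi_p$ is trivial on $\mathrm{Norm}_{K_v/\QQ_p}(\theta)$. This holds if $\zeta_n\in K_v$, since $\theta$ is then an $n$th power.

We have $p^2\equiv1\bmod n$ and $\zeta_n+\zeta_n^{-1}\in K$. So $\zeta_n\notin K_v$ exactly when $v$ has odd residue degree and $p\equiv-1\bmod n$. In that case $\bar\chi_p$ has order at most $2$. Moreover, the nontrivial automorphism of $K_v(\zeta_n)/K_v$ negates the square root $(1+\zeta_n)^{n/2}$ of $\theta$. Thus $\theta$ is a nonsquare modulo $v$, its norm is a nonsquare modulo $p$, and the local condition is $\bar\chi_p=1$.

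The conditions above $p$ therefore say that $\chi_p$ lies in a subgroup $S_p$ of $\Hom(\ZZ_p^\times,A)$. This subgroup is $\Hom(\ZZ_p^\times,Z)$ if $p$ is $K$-odd and $p\equiv-1\bmod n$, and is the whole group otherwise.

Identify $\bar A$ with the group of $n$th roots of unity. At a place $v\mid M\infty$, the condition is that $\bar\chi(r_v)$ equal a prescribed sign. Here $r_v=(\mathrm{Norm}\,v)^{\ord_v\theta}$ for finite $v$, and $r_v$ is the sign of $\theta$ for real $v$; we view these rational numbers in $U$. By orthogonality, $n(x)$ is a rational linear combination of sums $\sum_{m\le x}F_r(m)$, where $r\in\ZZ[1/M]^\times$ and
\[
F_r(p):=\sum_{1\ne\chi_p\in S_p}\bar\chi_p(r)\in\{|S_p|-1,\,-1\}.
\]
The function $F_r$ is frobenian, for the Galois closure of $K(\zeta_{2n},r^{1/n})$, and $F_r\le F_1$.

The mean of $\gcd(n,p-1)$ is $\tau(n)$. So for $Z=1$ we have $\mean{F_1}=\tau(n)-1-\epsilon_n=e(A)+1$. In (ii) we have $\mean{F_1}\le(7+1)/2=4$. The asymptotic formulas now follow from \eqref{E:SD}.

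If $K=\QQ$, $Z=1$ and $n=4$, then $F_1(p)=3\delta_p$ and
\[
\mean{F_r}=\frac{2}{[\QQ(i,r^{1/4}):\QQ(i)]}-\frac12.
\]
So either $F_r=F_1$ or $\mean{F_r}\le1/2$. This gives the error term $O(x)$ and shows that $c\in\QQ\kappa_2$.

If $Z=1$ and $C(K)\ne\emptyset$, then the $\chi$ being counted form a subgroup of finite index in $\bigoplus_pS_p$. Multiplication by fixed coset representatives changes conductors by a bounded factor. Hence $n(x)\gg\sum_{m\le c'x}F_1(m)$ for some $c'>0$, and $c>0$.

\smallskip
\emph{Case 2: $\bar A\simeq V_4$.} Solubility of \eqref{E:conic} at the places dividing $M\infty$ depends only on the $m_i$ modulo $8M$. It is automatic at the finite places not dividing $Mm_1m_2m_3$.

Let $p\mid m_i$ and $\{i,j,l\}=\{1,2,3\}$. Put $s=\leg{m_j^*m_l^*}p=\leg p{m_jm_l}$. Solubility at all places above $p$ means that $\leg{-c_jc_l}v s^{\deg v}=1$ for all $v\mid p$, where $\deg v$ is the residue degree. Write the indicator of this condition as
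\[
f_i(p)+g_i(p)\,s.
\]
The functions $f_i$ and $g_i$ are frobenian. If $p$ is $K$-odd, then at most one value of $s$ is allowed, so $f_i(p)=|g_i(p)|\in\{0,\frac12\}$. Otherwise $g_i(p)=0$ and $f_i(p)\in\{0,1\}$. In particular, $|g_i|\le f_i$, $f_i+|g_i|\le1$ and $\mean{f_i}\le1-\epsilon/2$.

Let $m$ be the product of the primes with $\chi_p\ne1$ and $\bar\chi_p=1$, and put $h(p)=|Z|-1$. In (ii), multiply $f_i(p)$ and $g_i(p)$ by the number of lifts to $A$ of the surjection $\ZZ_p^\times\to\langle s_i\rangle$. This number is $0$ or $2$, depends only on $p$ modulo $4$, and is $2$ if $A$ has exponent $2$. The new functions are still bounded by $1$, because $K=\QQ$.

Multiply out the indicators. Write $m_i=a_ib_i$, where $b_i$ collects the primes at which the term with $g_i$ is chosen. By quadratic reciprocity, $\prod_{i\ne j}\leg{b_i}{b_j}$ depends only on $\mathbf b$ modulo $4$. So $n(x)$ is a sum $W(x)$ as in \S\ref{S:sums}, with $w$ taking values in $\{0,\pm1\}$. Lemma \ref{L:sum} applies with $\beta=1$ in (i) and with $\beta=3$ in (ii). The means of the functions \eqref{E:F} have absolute value at most $e(V_4)+1$ in (i), and at most $4$ in (ii). Each mean either equals this bound or has smaller real part. The asymptotic formulas follow from \eqref{E:SD}.

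If $K=\QQ$ and $Z=1$, each function \eqref{E:F} is half the sum of three Dirichlet characters. So it is the constant $3/2$ or has mean at most $1$. In the first case the $\psi_i$ are real, and the corresponding coefficient is rational. This gives the error term $O(x)$ and shows that $c\in\QQ\kappa_1$.

For (iii), take $c_i\in\QQ$. Before the modification in (ii), we then have $f_i(p)=\frac12$ and $g_i(p)=\frac12\leg{-c_jc_l}p$ for $K$-odd $p$, and $f_i(p)=1$ otherwise. Count only the twists with all $m_i\equiv1\bmod 8M$, for which the conditions at $M\infty$ hold. Every term of the resulting sum $W''$ is nonnegative. In $W'$, the trivial characters $\psi_i$ give a positive main term of the stated order. The other characters give terms of smaller order, since each $f_i$ is everywhere positive. So $c>0$.
\end{proof}

\subsection{Counting the groups}\label{SS:count}

We now prove Theorem \ref{T:fields}(i). Write $e=e(k,K)$. Let $(G_0,A)$ be a family of genus $0$ with $-I\in G_0$, so that $A$ acts faithfully on $X_{G_0}$. A conic has infinitely many $K$-points as soon as it has one.

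If $|A|$ is $1$ or a prime, then $n(G_0,A;x)=O(x)$ by \eqref{E:trivial}. If $A$ is cyclic of composite order $n$, then $n\mid24$ by Proposition \ref{P:cusps}. The group $A$ acts by modular automorphisms on every twist in the family. So by Proposition \ref{P:exist}, either $n=4$, or $n\in\calS$, or no twist has a $K$-point. Also $e(\ZZ/4\ZZ)\le e(V_4)$, because $\epsilon-\epsilon_4\le1/2$ and $\epsilon\le1$.

Proposition \ref{P:conic}(i) now shows that $n(G_0,A;x)/(x(\log x)^e)$ converges for every such family. By M\"obius inversion and \eqref{E:mass}, so does $N_0(k,K;x)/(x(\log x)^e)$. We may choose $M$ so that the curves in Proposition \ref{P:exist} belong to basic groups. The limit is then positive by Proposition \ref{P:conic}(iii). This proves Theorem \ref{T:fields}(i).

For $k=K=\QQ$, the set $\calS$ is empty, so the families with $|A|\ne4$ contribute $O(x)$. For $|A|=4$ we have $n^*(G_0,A;x)=n(G_0,A;x)+O(x)$. Proposition \ref{P:conic}(i) and \eqref{E:mass} give
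\begin{equation}\label{E:N0}
N_0(\QQ,\QQ;x)=(r_1\kappa_1+r_2\kappa_2)\,x\sqrt{\log x}+O(x)
\end{equation}
with $r_1,r_2\in\QQ$. Both are positive, by Propositions \ref{P:exist}(i) and \ref{P:conic}(iii).

\section{Modular curves of genus 1}\label{S:genus1}

We now prove Theorem \ref{T:fields}(ii). Together with \eqref{E:N0}, this gives Theorem \ref{T:main}.

Let $C/k$ be a curve of genus $1$ with Jacobian $E$. Let $A$ be a twisting group that acts faithfully on $C$ over $k$. Let $\nu\colon A\to\Aut_k(E)$ be the induced map. Its kernel $A_0$ consists of translations, and its image embeds in $k^\times$. In particular, $|\nu(A)|\le2$ if $k$ contains neither $\sqrt{-1}$ nor $\sqrt{-3}$.

\subsection{Quadratic twists}

For $\eta\colon U\to\{\pm1\}$, let $r(\eta)$ be the rank of $E^\eta(K)$. Smith \cite[Theorem 1.1]{Sm} proves that for any abelian variety $J/\QQ$ and any $B>1$, the average of $B^{\operatorname{rank}J(L)}$ over the quadratic fields $L$ of absolute discriminant at most $x$ is bounded independently of $x$. Taking $J$ to be the Weil restriction of $E$ from $K$ to $\QQ$, we get
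\begin{equation}\label{E:Smith}
\sum_{\cond(\eta)\le x}B^{r(\eta)}\ll_B x.
\end{equation}

\begin{lemma}\label{L:descent}
Suppose that $|\nu(A)|\le2$. For each $\eta$, there are at most $|A_0|^{r(\eta)+2}$ homomorphisms $\chi\colon U\to A$ with $\nu\circ\chi=\eta$ and $C^\chi(K)\ne\emptyset$.
\end{lemma}

\begin{proof}
Fix one such $\chi_0$, and identify $C^{\chi_0}$ with $E^\eta$ over $K$. Any other $C^\chi$ is the torsor under $E^\eta$ defined by $\chi/\chi_0\in\Hom(\Gal_K,A_0)=H^1(K,A_0)$. This torsor is trivial only if $\chi/\chi_0$ lies in the image of the connecting map $(E^\eta/A_0)(K)\to H^1(K,A_0)$. The image is killed by $|A_0|$ and is generated by $r(\eta)+2$ elements. Finally, $\chi$ is determined by its restriction to $\Gal_K$, because $K$ is unramified at all $p\nmid M$.
\end{proof}

The conductor of $\nu\circ\chi$ divides that of $\chi$. By Lemma \ref{L:descent} and \eqref{E:Smith}, each family with $|\nu(A)|\le2$ therefore contributes $O(x)$ to \eqref{E:mass}.

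\subsection{Twists of higher order}

Suppose that $|\nu(A)|\in\{3,4,6\}$ and $C^\chi(K)\ne\emptyset$. Then $C$ has an algebraic point on which $\Gal_K$ acts through $\chi$. Let $p$ lie outside a finite set that depends only on $C$, $A$ and $K$. Inertia at a place above $p$ maps onto $\chi(\ZZ_p^\times)$ and fixes the reduction of this point. Nontrivial elements of $A_0$ have no fixed point on the reduction of $C$. So $\chi(\ZZ_p^\times)\cap A_0=1$.

Let $\delta$ be the number of nontrivial cyclic subgroups of $A$ that meet $A_0$ trivially. Then $\delta\le(\tau(|\nu(A)|)-1)\,|A_0|$. Since $A$ is abelian, $\nu(A)$ fixes $A_0\subseteq E$ pointwise. For $|\nu(A)|=3,4,6$ this gives $|A_0|\le3,2,1$, and so $\delta\le3,4,3$, respectively. The case $|\nu(A)|=4$ requires $\sqrt{-1}\in k$. The remaining upper bounds in Theorem \ref{T:fields}(ii) now follow from \eqref{E:trivial}.

\subsection{The lower bound}

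The function $j$ has a cube root $\gamma\in\calF_3$, and $j-1728$ has a square root in $\calF_2$. For each fundamental discriminant $d$, the elliptic curve
\[
dy^2=\gamma^3-1728
\]
over $k$ is therefore a modular curve of level dividing $6|d|$. If the groups attached to $d$ and $d'$ are conjugate, then $\sqrt{dd'}\in k$, since conjugation can only change the sign of $y$. So each conjugacy class arises from a bounded number of $d$.

Kriz and Li \cite[Theorem 1.5]{KL} prove that if an elliptic curve over $\QQ$ has a rational $3$-isogeny, then a positive proportion of its quadratic twists have analytic rank $1$. These twists have rank $1$ by the theorems of Gross--Zagier and Kolyvagin. The curve $y^2=\gamma^3-1728$ has a rational $3$-isogeny, so $N_1(k,K;x)\gg x$. This completes the proofs of Theorems \ref{T:main} and \ref{T:fields}.

\section{Proof of Theorem \ref{T:adelic}}\label{S:adelic}

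In this section $k=K=\QQ$.

\begin{proposition}\label{P:image}
Let $G$ be an open subgroup of $\GL_2(\Zhat)$ with $\det(G)=\Zhat^\times$ and $X_G\simeq\PP^1_\QQ$. Then $G$ is conjugate to $\rho_E(\Gal_\QQ)$ for infinitely many $E/\QQ$ with distinct $j$-invariants if and only if
\begin{equation}\label{E:comm}
[G,G]=G\cap\SL_2(\Zhat).
\end{equation}
\end{proposition}

\begin{proof}
Necessity follows from the Kronecker--Weber theorem; see \cite[\S1.2]{Zy2}.

Assume \eqref{E:comm}. Write $\pi_G$ as a rational function $J(t)$, where $t=\infty$ is not a cusp. Let $w$ be the multiplicity of an irreducible factor of its denominator. Choose a large prime $p$ modulo which this factor has a root. Then $\ord_pJ(t)=-w$ for all integers $t$ in some residue class modulo $p^2$.

Let $S$ consist of the primes up to $163$ and the primes dividing $w\lev(G)$. Put $P_S=\prod_{\ell\notin S}\GL_2(\ZZ_\ell)$. The Frattini subgroup of $\pm G/P_S$ is open \cite[\S10.6]{Se97}. So $\pm G$ has only finitely many maximal closed subgroups $G'$ that contain $\pm P_S$ and have full determinant, and they are open. For each of them $\deg\pi_{G'}>\deg\pi_G$. Hence no component of the fiber product of $X_{G'}$ and $X_G$ over the $j$-line has degree $1$ over $X_G$. The $t\in\QQ$ with $J(t)\in\pi_{G'}(X_{G'}(\QQ))$ for some $G'$ thus form a thin set.

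Infinitely many integers $t$ in our residue class avoid this thin set \cite[\S9]{Se97}. For such a $t$, choose $E/\QQ$ with $j_E=J(t)$ and put $R=\rho_E(\Gal_\QQ)$. By \eqref{E:moduli}, we may assume that $R\subseteq\pm G$, and then $\pm R\,P_S=\pm G$.

Let $\ell\notin S$. Since $\ell\nmid\ord_p(j_E)<0$, the theory of the Tate curve shows that the image of $R$ modulo $\ell$ has an element of order $\ell$. This image is irreducible, since no elliptic curve over $\QQ$ has a rational isogeny of prime degree above $163$ \cite{Ma}. So it contains $\SL_2(\FF_\ell)$ \cite[Proposition 15]{Se72}. The simple group $\mathrm{PSL}_2(\FF_\ell)$ does not occur in $\GL_2(\ZZ_{\ell'})$ for $\ell'\ne\ell$. It therefore occurs in $R\cap\GL_2(\ZZ_\ell)$, which must then contain $\SL_2(\ZZ_\ell)$ \cite[IV, \S3.4]{Se89}.

Thus $R$ contains the perfect group $P_S\cap\SL_2(\Zhat)$. Together with $\pm R\,P_S=\pm G$, this gives $[R,R]=[G,G]$. If $-I\notin G$, replace $E$ by its quadratic twist by the character $\Gal_\QQ\to\pm G/G$; this does not change $[R,R]$. In either case we now have $R\subseteq G$. Since $\det(R)=\Zhat^\times$ and $R\supseteq[G,G]=G\cap\SL_2(\Zhat)$, we conclude that $R=G$.
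\end{proof}

By \eqref{E:moduli}, every group $G$ counted by $I(x)$ has $X_G(\QQ)$ infinite, and so lies in $\calG$. For a family $(G_0,A)$, let $Z$ be the kernel of the action of $A$ on $X_{G_0}$ and let $\bar A=A/Z$. We have $|Z|\le2$.

\smallskip
\emph{Genus $1$.} Apply \S\ref{S:genus1} to $\bar A$. Take $\bar\chi\colon U\to\bar A$ of conductor $m$, and let $\eta=\nu\circ\bar\chi$ have conductor $d_\eta$, a divisor of $m$. The number of lifts of $\bar\chi$ to $A$ of conductor at most $x$ is at most $2^{\omega(m)}x/m\le2^{\omega(d_\eta)}x/d_\eta$. By Lemma \ref{L:descent}, the Cauchy--Schwarz inequality and \eqref{E:Smith},
\[
n(G_0,A;x)\ll x\Bigl(\sum_{d\le x}\frac{4^{\omega(d)}}d\Bigr)^{1/2}\Bigl(\sum_{d_\eta\le x}\frac{|A|^{2r(\eta)}}{d_\eta}\Bigr)^{1/2}\ll x(\log x)^{5/2}.
\]
So these families are negligible.

\smallskip
\emph{Genus $0$.} The group $G_\chi$ contains the perfect group $P\cap\SL_2(\Zhat)$. Its projection to $\GL_2(\ZZ_M)$ depends only on $G_0$ and $\chi(U)$. So for surjective $\chi\colon U\to A$, condition \eqref{E:comm} depends only on the family $(G_0,A)$. By Proposition \ref{P:image}, the genus $0$ part of $I(x)$ is the sum \eqref{E:mass} restricted to the genus $0$ families that satisfy this condition.

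If $|\bar A|$ is $1$ or a prime, then $A$ has at most three nontrivial cyclic subgroups, and $n(G_0,A;x)\ll x(\log x)^2$ by \eqref{E:trivial}. Otherwise, as in \S\ref{SS:count}, either $|\bar A|=4$ or no twist has a rational point. Parts (i) and (ii) of Proposition \ref{P:conic} now show that $I(x)/(x(\log x)^3)$ converges.

\smallskip
\emph{Positivity.} Let $G_0$ consist of the matrices congruent to $\smallmat100*$ modulo $4$. The curve $X_{G_0}$ has genus $0$, and it has a rational point by \cite[Proposition 3.1]{SZ}. Let $D$ be the kernel of reduction modulo $2$ on $\GL_2(\Zhat)$. Its image modulo $4$ is abelian, so $A=\Gamma(2)/\Gamma(4)\simeq(\ZZ/2\ZZ)^3$ is a subgroup of $B(G_0)$, with $Z=\{\pm I\}$. By Proposition \ref{P:conic}(iii) we have $n(G_0,A;x)\gg x(\log x)^3$. By \eqref{E:trivial}, the same holds for $n^*(G_0,A;x)$.

It remains to check \eqref{E:comm} for this family. For surjective $\chi$, the groups $G_\chi$ and $D$ have the same projection to $\GL_2(\ZZ_M)$, so $[G_\chi,G_\chi]=[D,D]$. At each odd prime $\ell$, the component of $[D,D]$ is $\SL_2(\ZZ_\ell)$. At $2$, the commutator of $I+2X$ and $I+2Y$ is congruent to $I+4(XY-YX)$ modulo $8$. The matrices $XY-YX$ span $\mathfrak{sl}_2(\FF_2)$, which is the Frattini quotient of the kernel of $\SL_2(\ZZ_2)\to\SL_2(\ZZ/4\ZZ)$. Hence $[D,D]$ is the closure of $\Gamma(4)$, which equals $G_\chi\cap\SL_2(\Zhat)$. So the limit is positive, and Theorem \ref{T:adelic} follows.\qed

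\end{document}
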